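\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title[Prescribed bounces and marked orbits]{Counting billiard trajectories with prescribed bounces by marking orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chaubet's asymptotic formula for the number of closed trajectories of an open dispersive billiard that hit a given obstacle exactly $n$ times. Such trajectories are counted as closed trajectories of the billiard without that obstacle, carrying $n$ marked bounces.
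\end{abstract}

\maketitle

\section*{Introduction}

Let $r \geqslant 3$ and let $D_0, \dots, D_r \subset \R^2$ be pairwise disjoint, compact, strictly convex obstacles. As usual for dispersive billiards, this means that their boundaries are smooth and positively curved. We impose the non-eclipse condition: no obstacle meets the convex hull of the union of two others. Two tables will be compared,
$$
\Bb = \{D_1, \dots, D_r\} \quad \text{and} \quad \Bb' = \{D_0, D_1, \dots, D_r\}.
$$
We write $\Pc_\Bb$ and $\Pc_{\Bb'}$ for their sets of oriented primitive closed trajectories, taken up to a shift of time, and $\tau(\gamma)$ for the length of $\gamma$. Morita's prime orbit theorem \cite{Mor91}, applied to the smaller table, gives a number $h = h_\Bb > 0$ such that
\begin{equation}\label{eq:pot}
N(t) := \sharp\{\gamma \in \Pc_\Bb ~:~ \tau(\gamma) \leqslant t\} \sim \frac{\e^{ht}}{ht}, \quad t \to \infty.
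\end{equation}

Let $N(n,t)$ be the number of $\gamma \in \Pc_{\Bb'}$ with $\tau(\gamma) \leqslant t$ that bounce exactly $n$ times on $D_0$. This note contains a new proof of the following result of Chaubet \cite[Theorem 1]{Cha21b}.

\begin{theo}\label{thm:main}
There is $c > 0$ such that, for every $n \geqslant 1$,
$$
N(n,t) \sim \frac{(ct)^n}{n!}\, \frac{\e^{ht}}{ht}, \quad t \to \infty.
$$
The exponent $h$ is that of \eqref{eq:pot}, so it depends on $\Bb$ alone.
\end{theo}

The proof treats this formula as the product it appears to be. With negligibly few exceptions, a trajectory counted by $N(n,t)$ arises in exactly one way by choosing $\gamma \in \Pc_\Bb$, marking $n$ of its bounces, and diverting these to $D_0$. The choice of $\gamma$ accounts for $\e^{ht}/ht$. Diverting a bounce changes the length by an amount $\Delta$ that depends essentially on the nearby bounces only, and by \eqref{eq:pot} this multiplies the number of available $\gamma$ by $\e^{-h\Delta}$. Along most $\gamma$ of length about $t$, the weights $\e^{-h\Delta}$ of the possible marks add up to about $ct$. An unordered set of $n$ marks therefore accounts for $(ct)^n/n!$. The constant $c$ is given explicitly in \eqref{eq:c}.

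Apart from \eqref{eq:pot}, which does not involve $D_0$, we quote only the symbolic coding of the billiard and the basic properties of the pressure of a H\"older function.

\subsection*{Related works}
The proof in \cite{Cha21b} adapts the method used for closed geodesics in \cite{Cha21a}. It constructs a transfer operator for the first return to $D_0$ from the resolvent of Dyatlov--Guillarmou \cite{DG16}, controls the wavefront sets of its powers, computes their flat traces, and applies Delange's Tauberian theorem. A separate argument \cite[\S4]{Cha21b}, based on the coding and on \eqref{eq:pot}, finds the order of magnitude of $N(n,t)$ by inserting the letter $0$ into words and comparing lengths up to a bounded error. That argument is the closest precursor of ours. Here the operation on words is made one-to-one and the change of length is followed up to $o(1)$, so that the rest of the machinery is not needed.

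Morita deduced \eqref{eq:pot} from the theorem of Parry--Pollicott \cite{PP83}. The law of large numbers for closed orbits used below is classical: see Bowen \cite{Bow72} for equidistribution on average, Lalley \cite{Lal87} for the weak law, and Kifer \cite{Kif94} for large deviations. We include the standard short proof. The series defining $\Delta$ is of the kind that measures the energy of a local modification in the theory of Gibbs states \cite{Rue78}.

\subsection*{Organization of the paper}
The quoted results are stated in \S\ref{sec:prelim}. Marked orbits and their lengths are the subject of \S\ref{sec:adding}, and the law of large numbers that of \S\ref{sec:lln}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and records the standard facts that we use.

\subsection{The coding}
Let
$$
\Sigma' = \bigl\{y \in \{0, \dots, r\}^\Z ~:~ y_j \neq y_{j+1} \text{ for all } j\bigr\},
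$$
let $\Sigma \subset \Sigma'$ consist of the sequences without the letter $0$, and let $\sigma$ be the left shift. For every $y \in \Sigma'$ there is a unique trajectory of $\Bb'$ whose successive reflection points $q_j(y)$, $j \in \Z$, lie on $\partial D_{y_j}$. Moreover, the flight length $f(y) = |q_1(y) - q_0(y)|$ is H\"older continuous: there are $C > 0$ and $\theta \in (0,1)$ such that, for all $k \geqslant 0$,
\begin{equation}\label{eq:holder}
|f(y) - f(z)| \leqslant C\theta^k \quad \text{if } y_j = z_j \text{ for } |j| < k.
\end{equation}
For these two facts see \cite{Ika88, Mor91}, or the summary in \cite[\S2]{PS09}.

We may thus identify $\gamma \in \Pc_{\Bb'}$ with a periodic orbit of $\sigma$, regarded as a \emph{finite subset} of $\Sigma'$. Its bounces on $D_0$ are the points $y \in \gamma$ with $y_0 = 0$, and
\begin{equation}\label{eq:length}
\tau(\gamma) = \sum_{y \in \gamma} f(y), \qquad \text{so that} \qquad \sharp\gamma \leqslant \frac{\tau(\gamma)}{\min f}.
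\end{equation}
By the non-eclipse condition, a segment joining two obstacles of $\Bb$ misses $D_0$. Hence $\Pc_\Bb$ is the set of periodic orbits contained in $\Sigma$. We put $\Pc_\Bb(t) = \{\gamma \in \Pc_\Bb : \tau(\gamma) \leqslant t\}$. A \emph{cylinder} is a subset of $\Sigma$ defined by prescribing finitely many coordinates.

\subsection{The pressure}
Since $r \geqslant 3$, the subshift $\Sigma$ is mixing, and the following holds (see \cite[Chapter 1]{Bow75} and \cite[Chapters 3--5]{PP90}). For every H\"older function $g : \Sigma \to \R$ the limit
$$
P(g) = \lim_{p \to \infty} \frac{1}{p} \log Z_p(g), \qquad Z_p(g) = \sum_{x \in \Sigma,\ \sigma^p x = x} \exp \sum_{j=0}^{p-1} g(\sigma^j x),
$$
exists. The equilibrium state $\mu_g$ of $g$ is a probability measure on $\Sigma$, positive on nonempty cylinders, and for every H\"older function $\psi : \Sigma \to \R$,
\begin{equation}\label{eq:derivative}
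\frac{\dd}{\dd \lambda}\Big|_{\lambda = 0} P(g + \lambda \psi) = \int \psi \, \dd \mu_g.
\end{equation}
From the definition, $P$ is $1$-Lipschitz for the uniform norm. By \eqref{eq:pot} and \eqref{eq:length}, the series
$$
\sum_{p \geqslant 1} Z_p(-sf) = \sum_{\gamma \in \Pc_\Bb} \sum_{m \geqslant 1} \sharp\gamma \; \e^{-sm\tau(\gamma)}
$$
converges for $s > h$ and diverges for $s < h$, whence $P(-hf) = 0$. We set
$$
\mu = \mu_{-hf}, \qquad \nu = \frac{\mu}{\int f \, \dd\mu}.
$$

\section{Adding an obstacle}\label{sec:adding}

We now describe the trajectories that hit $D_0$ in terms of $\Pc_\Bb$. From here on $n \geqslant 1$ is fixed. Unless stated otherwise, constants depend only on $n$ and on the obstacles.

\subsection{Diverting a bounce}
For $x \in \Sigma$, let $x^* \in \Sigma'$ be obtained from $x$ by changing $x_0$ to $0$, and define
\begin{equation}\label{eq:delta}
\Delta(x) = \sum_{i \in \Z} \bigl(f(\sigma^i x^*) - f(\sigma^i x)\bigr).
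\end{equation}
By \eqref{eq:holder} the $i$-th term is at most $C\theta^{|i|}$ in absolute value, so $\Delta$ is continuous on $\Sigma$. The next lemma says that the effects of distant changes add up.

\begin{lemm}\label{lem:length}
Let $x \in \Sigma$ satisfy $\sigma^p x = x$, and let $I = \{j_1, \dots, j_n\} + p\Z$, where $0 \leqslant j_1 < \dots < j_n < p$. Suppose that $y \in \Sigma'$ is obtained from $x$ by changing $x_j$ to $0$ for all $j \in I$, and put
$$
\delta = \sum_{i=0}^{p-1} \bigl(f(\sigma^i y) - f(\sigma^i x)\bigr).
$$
Then the following hold with a constant $C_1$.
\begin{enumerate}
\item[(i)] $|\delta| \leqslant C_1$.
\item[(ii)] Let $k \geqslant 1$ and assume that distinct elements of $I$ are more than $2k$ apart. If $z^\ell \in \Sigma$ agrees with $\sigma^{j_\ell} x$ on $[-2k, 2k]$ for $\ell = 1, \dots, n$, then
$$
\Bigl|\delta - \sum_{\ell=1}^n \Delta(z^\ell)\Bigr| \leqslant \varepsilon_k := C_1 k \theta^k.
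$$
\end{enumerate}
\end{lemm}

\begin{proof}
The sequence $\delta_i = f(\sigma^i y) - f(\sigma^i x)$ is $p$-periodic, and $|\delta_i| \leqslant C\theta^{\operatorname{dist}(i, I)}$ by \eqref{eq:holder}. Within a period, $\operatorname{dist}(i,I)$ takes each value at most $2n$ times. This proves (i), and shows that the indices with $\operatorname{dist}(i,I) > k$ contribute $O(\theta^k)$ to $\delta$.

In case (ii), the other indices form, modulo $p$, the $n$ disjoint windows $j_\ell + [-k,k]$. On $[-2k,2k]$, the sequence $\sigma^{j_\ell} x$ agrees with $z^\ell$, and $\sigma^{j_\ell} y$ agrees with $(z^\ell)^*$. So for $|i| \leqslant k$, by \eqref{eq:holder}, $\delta_{j_\ell + i}$ is within $2C\theta^k$ of the $i$-th term of the series $\Delta(z^\ell)$. The terms of that series with $|i| > k$ sum to $O(\theta^k)$, and (ii) follows.
\end{proof}

\subsection{Marked orbits}
Define $\Phi : \Sigma' \to \Sigma$ by replacing every letter $y_j = 0$ with the smallest element of $\{1,2,3\} \setminus \{y_{j-1}, y_{j+1}\}$. Zeros are never adjacent, so $\Phi(y)$ does belong to $\Sigma$. The map $\Phi$ commutes with $\sigma$. If $y_0 = 0$, then $\Phi(y)$ lies in
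$$
E = \bigl\{x \in \Sigma ~:~ x_0 = \min\bigl(\{1,2,3\} \setminus \{x_{-1}, x_1\}\bigr)\bigr\},
$$
which is a nonempty union of cylinders.

A \emph{marked orbit} is a pair $(\gamma, J)$ with
$$
\gamma \in \Pc_\Bb, \qquad J \subset \gamma \cap E, \qquad \sharp J = n, \qquad J \cap \sigma J = \emptyset.
$$
Given such a pair, take $x \in \gamma$ and change $x_j$ to $0$ whenever $\sigma^j x \in J$. The result is a periodic sequence $y \in \Sigma'$. Its orbit does not depend on the choice of $x$, and we denote it by $\gamma_J$. Since $J \subset E$, we have $\Phi(y) = x$. Therefore $x$ and $y$ have the same least period, $\gamma_J$ bounces exactly $n$ times on $D_0$, and $\tau(\gamma_J) - \tau(\gamma)$ is the number $\delta$ of Lemma \ref{lem:length} with $p = \sharp\gamma$.

\begin{lemm}\label{lem:marked}
As $t \to \infty$,
$$
N(n,t) = \sharp\{\text{marked orbits } (\gamma, J) ~:~ \tau(\gamma_J) \leqslant t\} + O\bigl(t^{n+1} \e^{ht/2}\bigr).
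$$
\end{lemm}

\begin{proof}
The map $(\gamma, J) \mapsto \gamma_J$ is injective, because $\gamma = \Phi(\gamma_J)$ and $J = \Phi(\{y \in \gamma_J : y_0 = 0\})$. It remains to bound the number of orbits that it misses.

Let $\gamma'$ be counted by $N(n,t)$ and put $\gamma = \Phi(\gamma') \in \Pc_\Bb$. Then $p = \sharp\gamma'$ equals $m \cdot \sharp\gamma$ for an integer $m \geqslant 1$. If $m = 1$, then $\Phi : \gamma' \to \gamma$ is a bijection and $\gamma' = \gamma_J$ with $J = \Phi(\{y \in \gamma' : y_0 = 0\})$. If $m \geqslant 2$, then $m\tau(\gamma) \leqslant t + C_1$ by Lemma \ref{lem:length}(i), which leaves $O(\e^{ht/2})$ possibilities for $\gamma$. Fix a point $x$ in each such $\gamma$. Some $y \in \gamma'$ satisfies $\Phi(y) = x$, and $y$ is determined by $x$, by $p = O(t)$, and by the positions of its $n$ zeros in $[0,p)$. So each $\gamma$ comes from $O(t^{n+1})$ orbits $\gamma'$.
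\end{proof}

\section{A law of large numbers}\label{sec:lln}

This section concerns the table $\Bb$ only. Most of its long closed orbits visit a given cylinder with the same frequency, and this allows us to count several visits at once.

\begin{prop}\label{prop:lln}
For all cylinders $A_1, \dots, A_n$ and all $s \in \R$,
$$
\lim_{t \to \infty} \frac{1}{t^n N(t)} \sum_{\gamma \in \Pc_\Bb(t+s)} \ \prod_{\ell=1}^n \sharp(\gamma \cap A_\ell) = \e^{hs} \prod_{\ell=1}^n \nu(A_\ell).
$$
\end{prop}

\begin{proof}
By \eqref{eq:pot} we have $(t+s)^n N(t+s) \sim \e^{hs} t^n N(t)$, so we may take $s = 0$. Choose $\gamma$ uniformly at random in $\Pc_\Bb(t)$. The variables $\sharp(\gamma \cap A_\ell)/t$ are bounded by $1/\min f$. Hence it is enough to show that $\sharp(\gamma \cap A)/t \to \nu(A)$ in probability for every cylinder $A$. Since $\tau(\gamma)/t \to 1$ in probability by \eqref{eq:pot}, we may divide by $\tau(\gamma)$ instead of $t$.

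Fix $\varepsilon > 0$ and a sign, and let $\psi = \pm(\mathbf{1}_A - \nu(A) f) - \varepsilon f$. Then
\begin{equation}\label{eq:bad}
\pm\Bigl(\frac{\sharp(\gamma \cap A)}{\tau(\gamma)} - \nu(A)\Bigr) \geqslant \varepsilon \quad \Longleftrightarrow \quad \sum_{x \in \gamma} \psi(x) \geqslant 0.
\end{equation}
We have $\int \psi \, \dd\mu = -\varepsilon \int f \, \dd\mu < 0$ and $P(-hf) = 0$. By \eqref{eq:derivative}, $P(-hf + \lambda\psi) < 0$ for some $\lambda > 0$. By continuity, $P(-h'f + \lambda\psi) < 0$ for some $h' \in (0,h)$. Consequently
$$
\sum_{\gamma \in \Pc_\Bb} \exp\Bigl(-h'\tau(\gamma) + \lambda \sum_{x \in \gamma} \psi(x)\Bigr) \leqslant \sum_{p \geqslant 1} Z_p(-h'f + \lambda\psi) < \infty.
$$
Every $\gamma \in \Pc_\Bb(t)$ satisfying \eqref{eq:bad} contributes at least $\e^{-h't}$ to the left-hand side. The number of these orbits is thus at most a constant, independent of $t$, times $\e^{h't}$. This is $o(N(t))$.
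\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove Theorem \ref{thm:main} with
\begin{equation}\label{eq:c}
c = \int_E \e^{-h\Delta} \, \dd\nu.
\end{equation}
This number does not depend on $n$, and it is positive because $E$ contains a nonempty cylinder.

\subsection{An approximate count}
Fix $k \geqslant 1$. Let $\Ac_k$ be the partition of $E$ into the nonempty cylinders determined by the coordinates in $[-2k,2k]$, and pick a point $z_A$ in each $A \in \Ac_k$. A \emph{configuration} is a tuple $\xi = (\gamma; x^1, \dots, x^n)$ with $\gamma \in \Pc_\Bb$ and $x^1, \dots, x^n \in \gamma \cap E$, repetitions being allowed. Its approximate length is
$$
\tau_k(\xi) = \tau(\gamma) + \sum_{\ell=1}^n \Delta(z_{A_\ell}), \qquad \text{where } x^\ell \in A_\ell \in \Ac_k.
$$
Let $M_k(t)$ be the number of configurations with $\tau_k(\xi) \leqslant t$. Sorting them according to $(A_1, \dots, A_n)$ gives
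$$
M_k(t) = \sum_{A_1, \dots, A_n \in \Ac_k} \ \sum_{\gamma \in \Pc_\Bb(t - \sum_\ell \Delta(z_{A_\ell}))} \ \prod_{\ell=1}^n \sharp(\gamma \cap A_\ell).
$$
The outer sum is finite, so Proposition \ref{prop:lln} yields, for every $s \in \R$,
\begin{equation}\label{eq:Mk}
\lim_{t \to \infty} \frac{M_k(t+s)}{t^n N(t)} = \e^{hs} c_k^n, \qquad c_k = \sum_{A \in \Ac_k} \e^{-h\Delta(z_A)} \nu(A).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Call a configuration \emph{sparse} if $\sharp\gamma > 2k$ and $\sigma^i x^\ell \neq x^{\ell'}$ whenever $\ell \neq \ell'$ and $|i| \leqslant 2k$. In that case $(\gamma, J)$ with $J = \{x^1, \dots, x^n\}$ is a marked orbit, and Lemma \ref{lem:length}(ii) gives
\begin{equation}\label{eq:compare}
|\tau(\gamma_J) - \tau_k(\xi)| \leqslant \varepsilon_k.
\end{equation}
In the other direction, ordering $J$ turns each marked orbit into exactly $n!$ configurations.

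Few configurations fail to be sparse. Only finitely many have $\sharp\gamma \leqslant 2k$, and any other orbit $\gamma$ carries at most $n^2(4k+1)(\sharp\gamma)^{n-1}$ non-sparse ones. By \eqref{eq:pot} and \eqref{eq:length}, for any fixed $T$ there are therefore $O(t^{n-1} N(t))$ non-sparse configurations with $\tau(\gamma) \leqslant t + T$, the constant now depending also on $k$ and $T$. By Lemma \ref{lem:length}(i) and the boundedness of $\Delta$, we can choose $T$ so that each of the conditions $\tau(\gamma_J) \leqslant t$ and $\tau_k(\xi) \leqslant t + \varepsilon_k$ implies $\tau(\gamma) \leqslant t + T$. Lemma \ref{lem:marked} and \eqref{eq:compare} then show that
$$
M_k(t - \varepsilon_k) - O\bigl(t^{n-1} N(t)\bigr) \leqslant n! \, N(n,t) \leqslant M_k(t + \varepsilon_k) + O\bigl(t^{n-1} N(t)\bigr).
$$
Dividing by $t^n N(t)$ and using \eqref{eq:Mk}, we obtain
$$
\e^{-h\varepsilon_k} c_k^n \leqslant \liminf_{t \to \infty} \frac{n! \, N(n,t)}{t^n N(t)} \leqslant \limsup_{t \to \infty} \frac{n! \, N(n,t)}{t^n N(t)} \leqslant \e^{h\varepsilon_k} c_k^n.
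$$
Finally let $k \to \infty$. Then $\varepsilon_k \to 0$, and $c_k \to c$ because $\Delta$ is uniformly continuous. Hence $N(n,t) \sim (ct)^n N(t)/n!$, which by \eqref{eq:pot} is the assertion of the theorem. \qed

\end{document}
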